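\documentclass[10pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\DC}{\mathcal{D}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
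\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}

\begin{document}

\begin{abstract}
We determine for which Coxeter groups the derived trace of the Hecke category is formal, over any field in which the orders of the finite parabolic subgroups are invertible. Formality was conjectured by Gorsky, Hogancamp and Wedrich; it holds for every finite Coxeter group, and fails in affine type $A_2$.
\end{abstract}

\title{Formality of the derived trace of the Hecke category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A monoidal category can be decategorified in more than one way. The split Grothendieck group records objects and discards morphisms. The trace, obtained from all endomorphisms by imposing $fg=gf$, keeps some of the morphisms and is often a larger ring. The trace is in turn the zeroth cohomology of a dg algebra, the Hochschild complex $\CB(\mathcal C)$, which we call the \emph{derived trace}. This dg algebra governs the part of the derived horizontal trace generated by the monoidal identity, and in this way it enters annular link homology and the theory of character sheaves.

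Let $\DC$ be the Hecke category of a Coxeter system $(W,S)$ and a realization $\hg$ over a field $\Bbbk$ \cite{EW}. Write $\DC^*$ for its version with morphisms of all degrees, and put $R=\Sym(\hg^*)$. Elias and Lauda \cite{EL} used the cellular structure of $\DC$ to identify the trace of $\DC^*$ with $R\rtimes W$. Working over $\mathbb C$, Gorsky, Hogancamp and Wedrich \cite[Theorem 1.3]{GHW} extended this to
$$\HH_\bullet(\DC^*)\cong\Omega\rtimes W,\qquad \Omega=R\ot\Lambda(\hg^*).$$
They conjectured that $\CB(\DC^*)$ is formal, so that this isomorphism lifts to dg algebras \cite[Conjecture 1.7]{GHW}. Ho and Li \cite{HL} proved the conjecture for the Weyl group of a reductive group, with coefficients of characteristic zero. Their proof goes through character sheaves and a transcendental argument of Li \cite{Li}. As far as we know, the non-crystallographic and infinite cases have remained open.

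In this paper we decide the conjecture for every Coxeter group. Call $\Bbbk$ \emph{non-modular} if the order of each finite parabolic subgroup of $W$ is invertible in it; any field of characteristic zero qualifies. For such a field and any realization, we show in Theorem \ref{main1} that the following are equivalent:
\begin{itemize}
\item $\CB(\DC^*)$ is quasi-isomorphic to $\Omega\rtimes W$ as a dg algebra;
\item every reflection subgroup of $W$ which is a cocompact Euclidean or hyperbolic reflection group is right-angled;
\item the Coxeter matrix of $W$ contains no \emph{lasso} (Definition \ref{lasso}).
\end{itemize}
Thus the conjecture is true for all finite, right-angled and virtually free Coxeter groups. It is false for every irreducible affine Weyl group except $\widetilde A_1$, and more generally for every infinite $W$ in which all $m_{st}$ are finite.

The proof turns the problem into one about a group extension $\tW\to W$. Rouquier complexes lift the simple reflections to elements $T_s\in\tW$ which satisfy the braid relations. If the extension splits then the derived trace is formal, by an argument in the spirit of \cite{Ke2}. Splittings exist over each finite parabolic subgroup, and in Section \ref{sec-lasso} we glue them when there is no lasso. The elements used for gluing are modelled on the associators of De Concini--Procesi \cite{DCP} and Toledano Laredo \cite{TL}.

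In Section \ref{sec-trace} we find that $T_s^2\neq1$, although $T_s$ lifts an involution in Hochschild homology. Rescaling the $T_s$ to be involutions spoils the braid relations at second order. The error is a sum of commutators of reflections, like the one in Drinfeld's presentation of the degenerate affine Hecke algebra \cite{Dr}. In Section \ref{sec-formal} we show that this error obstructs formality, and detect it by a winding number.

The hypothesis on $\Bbbk$ cannot be dropped for any prime. Theorem \ref{main2} gives, for each $p$, a finite group of rank two whose derived trace over $\mathbb F_p$ is not formal; the example for $p=3$ is $G_2$. We do not classify the formal cases over modular fields.

\section{Lasso-free Coxeter systems}\label{sec-lasso}

Throughout, $S$ is finite. A subset $J\subset S$ is \emph{spherical} if $W_J$ is finite, and \emph{irreducible} if its Coxeter diagram is nonempty and connected. The \emph{components} of $J$ are those of its Coxeter diagram. Distinct $s,t\in S$ are \emph{compatible} if $m_{st}<\infty$, and $\Gamma$ denotes the graph on $S$ which joins compatible elements. We abbreviate $J\cup\{a\}$ and $J\setminus\{a\}$ to $J+a$ and $J-a$.

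\subsection{Lassos and reflection subgroups}

\begin{defn}\label{lasso}
A \emph{lasso} is a pair $(I,C)$ of subsets of $S$ such that
\begin{enumerate}
\item $I$ is irreducible and spherical, and $C$ is connected in $\Gamma$;
\item $I+c$ is not spherical for any $c\in C$;
\item each element of $I$ is compatible with some element of $C$.
\end{enumerate}
We call $(W,S)$ \emph{lasso-free} if it has no lasso.
\end{defn}

Conditions (2) and (3) force $|I|\ge2$.

We use the following results of Dyer \cite{Dy}. A subgroup $W'\subset W$ generated by reflections has a canonical set of Coxeter generators. It consists of the reflections $r\in W'$ such that a geodesic from $1$ to $r$ in the Cayley graph of $W$ crosses no wall of $W'$ other than that of $r$. Every positive root of $W'$ is a nonnegative combination of the roots of the canonical generators. A set of reflections is canonical for the group it generates if and only if each two-element subset is. Here roots are taken in the real geometric representation.

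We say that $W'$ is \emph{cocompact} if, with its canonical generators, it is isomorphic to the group generated by the reflections in the facets of a compact Coxeter polytope in Euclidean or hyperbolic space. It is \emph{right-angled} if every product of two distinct generators has order $2$ or $\infty$.

\begin{prop}\label{subgroup}
If $(W,S)$ has a lasso, then $W$ has a cocompact reflection subgroup which is not right-angled.
\end{prop}

\begin{proof}
Suppose first that some non-spherical $J$ consists of pairwise compatible elements, and take $J$ minimal. Then $W_J$ is a Euclidean or hyperbolic simplex group, by Lann\'er's theorem \cite[\S6.9]{Da}. It is not right-angled, since $J$ is irreducible.

Now assume that all sets of pairwise compatible elements are spherical. Choose a lasso $(I,C)$ with $|I|$ minimal, and $\tau\in I$ with $I-\tau$ irreducible. Since $(I-\tau,C)$ is not a lasso, $(I-\tau)+r$ is spherical for some $r\in C$. Let $\sigma$ be a reflection whose root has support $I-\tau$. The roots of $\sigma$, $\tau$ and the elements of $C$ have pairwise disjoint supports. Hence any positive root in the span of two of them is a nonnegative combination of those two, and $\{\sigma,\tau\}\cup C$ is canonical.

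The roots of $\sigma$ and $\tau$ are not orthogonal, so $\sigma\tau$ has finite order at least $3$. The order of $\sigma r$ is finite, and $\tau$ is compatible with an element of $C$. No $c\in C$ is compatible with both $\sigma$ and $\tau$. Indeed, $m_{xc}=\infty$ for some $x\in I$. If $x\ne\tau$, then $\sigma c$ has infinite order in the amalgam
$$W_{I-\tau+c}=W_{I-\tau}*_{W_{I-\tau-x}}W_{I-\tau-x+c}.$$
A shortest path of compatible reflections from $\sigma$ to $\tau$ through $C$ therefore closes up to a chordless cycle of length at least four. This cycle generates the reflection group of a compact hyperbolic polygon with an angle at most $\pi/3$.
\end{proof}

\subsection{Examples}

\begin{ex}
Finite and right-angled Coxeter systems are lasso-free, and so are products of lasso-free systems. Virtually free Coxeter groups are lasso-free by Proposition \ref{subgroup}, since a cocompact group in dimension at least two is not virtually free.
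\end{ex}

\begin{ex}
Suppose that $W$ is infinite and all $m_{st}$ are finite. Choose a minimal non-spherical $J$, and $c\in J$ with $J-c$ irreducible. Then $(J-c,\{c\})$ is a lasso.
\end{ex}

\begin{ex}
Let $s_1,s_2,s_3$ be the usual generators of $S_4$. Add $r$ commuting with $s_1,s_2$, add $r'$ commuting with $s_2,s_3$, and add $c$ commuting with $r,r'$. Let all remaining $m_{st}$ be infinite. Then $(\{s_1,s_2,s_3\},\{r,c,r'\})$ is a lasso. The polygon of Proposition \ref{subgroup} is the pentagon $s_1s_2s_1,\,r,\,c,\,r',\,s_3$, whose first generator is not a simple reflection.
\end{ex}

\subsection{Gluing splittings}

Let $K(S)\subset[0,1]^S$ be the cube complex of points with spherical support; this is the Davis chamber. Its vertices are the indicator functions $1_J$ of spherical sets. For spherical $J$, the subcomplex $K(S)_J$ on which $x_s=1$ for all $s\in J$ is a cone on $1_J$, hence contractible.

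Let $L(S)\subset K(S)$ be the subcomplex of points $x$ such that each component of the support of $x$ contains at most one $s$ with $x_s<1$. A continuous map $f\colon K(S)\to L(S)$ is \emph{admissible} if $x_s=1$ implies $f(x)_s=1$.

\begin{lemma}\label{fold}
If $(W,S)$ is lasso-free, there is an admissible map $K(S)\to L(S)$.
\end{lemma}

\begin{proof}
Let $n$ be the largest size of an irreducible spherical subset, and $N$ the number of those of size $n$. We use lexicographic induction on $(n,N)$. If $n\le1$ then $L(S)=K(S)$.

Otherwise fix an irreducible spherical $I$ of size $n$. Let $P$ be the set of $r\notin I$ with $I+r$ spherical. By maximality, $P$ commutes with $I$. Since there is no lasso, to each $\Gamma$-component of $S\setminus(I\cup P)$ we can assign an $a\in I$ which is compatible with none of its elements. Let $C_a$ be the union of the components assigned to $a$, and put
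$$S_a=C_a\cup(I-a)\cup P.$$
A spherical subset of $S$ either lies in $I\cup P$, or meets exactly one $C_a$ and lies in $S_a$.

\emph{A smaller system.} Let $S'$ be the disjoint union of $P$, the sets $C_a$, and a copy $I_a$ of $I-a$ for each $a\in I$. Identify $C_a\cup I_a\cup P$ with $S_a$, together with its Coxeter matrix. For $a\ne a'$, let $I_a$ commute with $I_{a'}$, and let $C_a$ be incompatible with all of $C_{a'}\cup I_{a'}$.

An irreducible spherical $I'\subset S'$ lies in $P$, or lies in some $I_a$, or meets some $C_a$ and lies in $S_a$. Those of the second kind have size less than $n$. The others are distinct irreducible spherical subsets of $S$, different from $I$. So $(n,N)$ has decreased.

We claim that $S'$ is lasso-free. Suppose that $(I',C')$ is a lasso in $S'$.
\begin{itemize}
\item If $I'\subset P$, then $C'$ avoids every $I_a$, and $(I',C')$ is a lasso in $S\setminus I$.
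\item If $I'\subset I_a$, then $C'$ avoids $P$ and every $I_{a'}$. So $C'\subset C_a$, and we have a lasso in $S_a$.
\item If $I'$ meets $C_a$, map $S'$ to $S$ by the identity on $S_a$, sending everything else to $a$. Compatible elements have compatible or equal images, and $I'+a$ is not spherical. So $I'$ and the image of $C'$ form a lasso in $S$.
\end{itemize}
Each case is impossible. By induction there is an admissible $f'\colon K(S')\to L(S')$.

\emph{The map for $S$.} Put $I_*=\bigcup_aI_a$. Since $n\ge2$, we have $K(S')_{I_*}=\{1_{I_*}\}\times K(P)$. Thus $f'(1_{I_*},y)=(1_{I_*},f_0(y))$ for an admissible $f_0\colon K(P)\to L(P)$. The coordinate projection $p_a$ sends $L(S')$ to $L(S_a)\subset L(S)$. Let $f_a$ be the restriction of $p_af'$ to $K(S_a)$.

The map $y\mapsto f_a(1_{I-a},y)$ on $K(P)$ is homotopic in $L(S)$ to $y\mapsto(1_I,f_0(y))$, in two steps. First raise the coordinates in $I_*\setminus I_a$ from $0$ to $1$ in the argument of $p_af'$. This ends at $(1_{I-a},f_0(y))$. Then raise the coordinate $a$ of the value from $0$ to $1$. Throughout, the coordinates in $I-a$ remain $1$, as do the coordinates $s\in P$ with $y_s=1$.

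Form a space $Y$ from $K(P)$ and the $K(S_a)$ by attaching, for each $a$, a cylinder $[0,1]\times K(P)$ which joins $K(P)$ to $\{1_{I-a}\}\times K(P)\subset K(S_a)$. The maps and homotopies above define a map $Y\to L(S)$.

For spherical $J\subset S$ define $Y_J\subset Y$ as follows. If $J$ meets $C_a$, put $Y_J=K(S_a)_J$. If $J\subset I\cup P$, take $K(P)_{J\cap P}$ together with, for every $a\in I\setminus J$, the space $K(S_a)_J$ and the part $[0,1]\times K(P)_{J\cap P}$ of the corresponding cylinder. Each $Y_J$ is contractible and maps into $K(S)_J$, and $Y_{J'}\subset Y_J$ when $J\subset J'$. We can therefore build, cell by cell, a map $K(S)\to Y$ sending each $K(S)_J$ into $Y_J$. The composite $K(S)\to Y\to L(S)$ is admissible.
\end{proof}

\begin{prop}\label{glue}
Let $(W,S)$ be lasso-free and let $\pi\colon\tW\to W$ be a homomorphism. Suppose that for each irreducible spherical $I$ there is a subgroup $\tW_I\subset\tW$ with $\pi(\tW_I)=W_I$, such that:
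\begin{enumerate}
\item $\tW_I\subset\tW_{I'}$ if $I\subset I'$;
\item $\tW_I$ and $\tW_{I'}$ commute if $m_{st}=2$ for all $s\in I$, $t\in I'$;
\item for each $J\subset I$, the map $\tW_I\to W_I$ has a section over $W_J$, unique up to conjugation by $\tW_I\cap\ker\pi$.
\end{enumerate}
Then $\pi$ has a section.
\end{prop}

\begin{proof}
Choose sections $\rho_I\colon W_I\to\tW_I$. For spherical $J$, let $\rho_J$ be their product over the components of $J$. For $a\in I$ choose $g_{I,a}\in\tW_I\cap\ker\pi$ with $g_{I,a}\rho_Ig_{I,a}^{-1}=\rho_{I-a}$ on $W_{I-a}$. Label the edge from $1_J$ to $1_{J+a}$ by $g_{I,a}$, where $I$ is the component of $J+a$ containing $a$. Give the reversed edge the inverse label, and label an edge path by the product of its labels. If a path from $1_{J_0}$ to $1_{J_1}$ lies in $K(S)_J$, its label $g$ satisfies
\begin{equation}\label{transport}
g\rho_{J_1}g^{-1}=\rho_{J_0}\quad\text{on }W_J.
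\end{equation}

The two directions of a square in $L(S)$ lie in different components of its support. So its opposite edges have equal labels and its adjacent edges have commuting labels. Hence the label of a path in $L(S)$ depends only on its homotopy class.

Take an admissible map $f$. Deforming it cell by cell inside the subcomplexes $L(S)\cap K(S)_J$, we may assume that it is cellular. Write $f(1_J)=1_{J^*}$, so that $J\subset J^*$. Let $h_J$ be the label of the image of a path from $0$ to $1_J$. It is independent of the path because $K(S)$ is contractible. Define $\rho'_J$ to be the restriction of $h_J\rho_{J^*}h_J^{-1}$ to $W_J$. For $J\subset J'$ there is a path from $1_J$ to $1_{J'}$ in $K(S)_J$, so \eqref{transport} shows that $\rho'_{J'}$ restricts to $\rho'_J$. Every defining relation of $W$ lies in a finite $W_J$. Hence the $\rho'_J$ extend to a section.
\end{proof}

\section{The derived trace of $\DC$}\label{sec-trace}

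In this section $\Bbbk$ is any field. As usual, $\hg$ is a balanced realization satisfying Demazure surjectivity for which $\DC$ is defined. The last condition includes the following \cite{Ha}: if $3\le m_{st}<\infty$, then $\langle\alpha_s^\vee,\alpha_t\rangle\langle\alpha_t^\vee,\alpha_s\rangle$ is a root of the minimal polynomial of $4\cos^2(\pi/m_{st})$. Put $V=\hg^*$. We call the internal grading the \emph{$q$-grading}, and place $V$ in $q$-degree $2$. All dg algebras and their morphisms are $q$-graded, and signs depend only on cohomological degree.

\subsection{Rouquier complexes}

Let $\KC$ be the monoidal dg category of bounded complexes of sums of shifts of Bott--Samelson objects, with morphisms of all $q$-degrees. We take it to be strict. We need three standard facts; see \cite[\S5]{EW} for the first and \cite[\S6]{ARV} for the others.
\begin{enumerate}[(H1)]
\item One has $\End(\one)=R$ and $B_s\ot B_s\cong B_s(1)\oplus B_s(-1)$. The dots $\epsilon\colon B_s\to\one$ and $\upsilon\colon\one\to B_s$ satisfy
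$$\epsilon\upsilon=\alpha_s,\qquad x\ot1_{B_s}-1_{B_s}\ot s(x)=\langle\alpha_s^\vee,x\rangle\,\upsilon\epsilon\quad(x\in V).$$
\item The complexes $F_s=(B_s\xrightarrow{\epsilon}\one(1))$ and $F_s^{-1}=(\one(-1)\xrightarrow{\upsilon}B_s)$, with $B_s$ in degree zero, are mutually inverse up to homotopy equivalence. The $F_s$ satisfy the braid relations up to homotopy equivalence.
\item The products $F_w$ along reduced expressions generate $\KC$ under shifts and cones, and $\Hom(F_w,F_{w'})$ is acyclic unless $w\le w'$.
\end{enumerate}
Nothing else about $\DC$ will be used. For a reflection faithful realization one may therefore work with Soergel bimodules instead, as in \cite{GHW}; see \cite{Ro,LW}. By (H1), for $x\in V$ we have
\begin{equation}\label{homotopy}
x\ot1-1\ot s(x)=\langle\alpha_s^\vee,x\rangle\,d(\upsilon)\ \text{ on }F_s,\qquad
x\ot1-1\ot s(x)=\langle\alpha_s^\vee,x\rangle\,d(\epsilon)\ \text{ on }F_s^{-1}.
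\end{equation}

The Hochschild complex $\CB(\mathcal C)$ of a dg category is spanned by the cyclically composable chains $f_0|\cdots|f_n$. If $\mathcal C$ is monoidal, it is a dg algebra under the shuffle product. The inclusion of a full subcategory which generates under shifts and cones induces a quasi-isomorphism \cite{Ke1}. So we may replace $\CB(\DC^*)$ by
$$A=\CB(\KC).$$
Let $\Omega=R\ot\Lambda(V)$, with zero differential and with exterior generators $\theta_x$ in cohomological degree $-1$. The assignment $x\mapsto x$, $\theta_x\mapsto1|x$ is a $W$-equivariant quasi-isomorphism of dg algebras $\Omega\to\CB(R)$, by the Hochschild--Kostant--Rosenberg theorem for polynomial rings. In particular we have a map $\Omega\to A$. Let $\Br$ be the braid group of $W$, and write $\bar\beta\in W$ for the image of $\beta\in\Br$.

\begin{lemma}\label{braid}
There are a monoidal dg category $\BC$ and maps of dg algebras under $\CB(R)$
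$$A\longleftarrow\CB(\BC)\xrightarrow{\ \sim\ }\CB(R)\rtimes\Br,$$
the second a quasi-isomorphism.
\end{lemma}

\begin{proof}
The objects of $\BC$ are words $\mathbf b$ in the generators of $\Br$ and their inverses. Put $\Hom(\mathbf b,\mathbf b')=\tau_{\le0}\Hom(F_{\mathbf b},F_{\mathbf b'})$ if the two words are equal in $\Br$, and $0$ otherwise. The first map comes from the evident functor $\BC\to\KC$.

By (H2), each nonzero morphism complex has cohomology only in degree zero. This cohomology is a free left $R$-module on an isomorphism of $q$-degree zero. So $\CB(\BC)\to\CB(H^0\BC)$ is a quasi-isomorphism. Among the words for each $\beta$, choose a transitive system $\phi$ of such isomorphisms. Then
$$f_0\phi|\cdots|f_n\phi\longmapsto(f_0|\cdots|f_n)\,\beta$$
is a quasi-isomorphism $\CB(H^0\BC)\to\CB(R)\rtimes\Br$.

By \eqref{homotopy}, right multiplication by $f$ on $F_{\mathbf b}$ is homotopic to left multiplication by $\bar\beta(f)$. Tensor products of the chosen isomorphisms agree with the chosen ones up to scalars. Both systems are transitive, so these scalars have product $1$ around any cyclic chain. Hence the map is multiplicative.
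\end{proof}

The next lemma is \cite[Theorem 1.3]{GHW} when $\Bbbk=\mathbb C$, and their method works over any field.

\begin{lemma}\label{homology}
The cohomology of $A$ is $\Omega_W:=\Omega\rtimes W$, with $w$ represented by $1_{F_w}$.
\end{lemma}

\begin{proof}
Lemma \ref{braid} gives a map $\Omega\rtimes\Br\to H^*(A)$. The class of $1_{F_s}$ is $[1_{B_s}]-1$, which squares to $1$ by (H1). So the map factors through $\Omega_W$. By (H3) we can compute $H^*(A)$ using only the objects $F_w$, and any cyclic chain through two of them has a factor in an acyclic complex. Thus $A$ is quasi-isomorphic to $\bigoplus_w\CB(\End F_w)$. Finally, $R\to\End(F_w)$ is a quasi-isomorphism because $F_w$ is invertible.
\end{proof}

\subsection{Intertwiners}

Let $E=\Lambda(\hg)\ot\Sym(\hg)$ be the Koszul dual of $\Omega$. Its generators $\xi_i$ and $\eta_i$ are dual to a basis $x_i$ of $V$, and have cohomological degrees $1$ and $2$. Let $E_j$ be the span of the monomials of length $j$, placed in $q$-degree $-2j$. The element
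$$\mu=\sum_i(\xi_i\ot x_i+\eta_i\ot\theta_{x_i})\in E\ot\Omega$$
is $W$-invariant, has degree one, and squares to zero.

For a dg algebra $A'$, let $A'_{2j}$ be its part of $q$-degree $2j$. A \emph{twist} is an element $\mu'\in\prod_{j\ge1}E_j\ot A'_{2j}$ of degree one with $d\mu'+\mu'^2=0$. Given a twist, we form the $W$-graded dg algebra
$$\LC(A')=\bigoplus_{w\in W}\ \prod_{j\ge0}E_jw\ot A'_{2j},$$
with the product of $(E\rtimes W)\ot A'$ and the differential $d+[\mu',-]$. We call $j$ the \emph{order}. The filtration by order is complete on each summand. Hence a quasi-isomorphism of dg algebras which respects twists induces a filtered quasi-isomorphism on $\LC$.

When a map $\Omega\to A'$ is given, we use the image of $\mu$ as the twist. In that case consider
\begin{equation}\label{Q}
Q(A')=\Omega\ot E^\vee\ot A',\qquad d_Q=d_{A'}+\mu_{A'}-\mu_\Omega.
\end{equation}
Here $E^\vee$ is the graded dual of $E$, and $\mu_{A'}$ and $\mu_\Omega$ denote $\mu$ acting through the last two and the first two factors. This is the Koszul resolution of $A'$ as an $(\Omega,A')$-bimodule. The dg algebra $\LC(A')$ acts on it, with $W$ acting diagonally on $\Omega\ot E^\vee$. This action commutes with the right action of $A'$, and the summand indexed by $w$ acts $w$-semilinearly over $\Omega$.

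Let $Z$ be the part of $E\ot\Omega_W$ of $q$-degree zero. In a monomial of $Z$, the number of $\xi$'s and $\eta$'s equals the number of $x$'s and $\theta$'s. So its cohomological degree is the number of $\eta$'s plus the number of $x$'s. Thus $Z$ lives in nonnegative degrees, and its part of degree zero is the algebra
$$G=\bigoplus_jG_j,\qquad G_j=\Lambda^j\hg\ot\Lambda^jV\ot\Bbbk W.$$
The coefficient of $h\in W$ in an element of $G$ is its \emph{$h$-component}. Put $\dot w=w\ot w$ in $(E\rtimes W)\ot\Omega_W$, and write ${}^wy=\dot wy\dot w^{-1}$. This is the diagonal action of $W$ on $Z$.

By Lemma \ref{homology}, the associated graded of $\LC(A)$ has cohomology $Z\rtimes W$. Completeness now gives the following facts. The cohomology of $\LC(A)$ vanishes in negative degrees. The $W$-graded algebra
$$\EC=H^0\LC(A)$$
is filtered by order, with $\EC^{\ge j}=0$ for $j>\dim V$. Taking leading terms gives multiplicative injections $\EC^{\ge j}/\EC^{\ge j+1}\to G_j\rtimes W$. We refer to the leading term of an element as its \emph{symbol}.

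The elements $\bar\beta\ot\beta$ are cocycles in $\LC(\CB(R)\rtimes\Br)$. Transporting them by Lemma \ref{braid} gives a homomorphism
$$T\colon\Br\to\EC^\times.$$
The element $T_\beta$ has $W$-degree $w=\bar\beta$ and symbol $\dot w$. We write $T_s$ for the image of a generator.

\begin{defn}
Let $\tW\subset\EC^\times$ be the group of elements which, for some $w$, have $W$-degree $w$ and symbol $\dot w$.
\end{defn}

The map $\tW\to W$ is surjective. Its kernel is $1+\NC$, where the nilpotent algebra $\NC$ is the part of $\EC^{\ge1}$ of trivial $W$-degree.

\subsection{The quadratic relation}

For $h\in W$ put $z_h=\sum_i\xi_i\ot\theta_{x_i-hx_i}\in G_1$. This is the endomorphism $1-h$ of $V$, viewed in $\hg\ot V$. For a reflection $t$ put $\omega_t=z_t\,t\in G_1$. Then ${}^w\omega_t=\omega_{wtw^{-1}}$.

\begin{prop}\label{quadratic}
The element $T_s^2-1\in\NC$ has symbol $\omega_s$.
\end{prop}

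\begin{proof}
We compute $T_s-T_s^{-1}$ in the quotient of $\LC$ by the $\eta_i$ and by all terms of order at least two. This quotient detects symbols of order at most one. A cocycle of $W$-degree $s$ in it has the form $s\ot y_0+\sum_i\xi_is\ot y_1(x_i)$, where $y_0$ is a cycle, $y_1$ is linear, and
\begin{equation}\label{cocycle}
dy_1(x)=xy_0-y_0s(x).
\end{equation}
By \eqref{homotopy}, one such cocycle over $\CB(\BC)$ has $y_0=1_{F_s}$ and $y_1(x)=\langle\alpha_s^\vee,x\rangle\upsilon$. Its image over $\CB(R)\rtimes\Br$ is the cocycle defining $T_s$, so it represents $T_s$. In the same way, $T_s^{-1}$ is represented by $y_0=1_{F_s^{-1}}$ and $y_1(x)=\langle\alpha_s^\vee,x\rangle\epsilon$.

Now apply the supertrace $\str\colon\CB(\KC)\to\CB(\DC^*)$, the standard left inverse of the inclusion \cite{Sh}. It sends a chain to a signed sum of matrix traces of the chains obtained by inserting copies of the differentials. It commutes with left and right multiplication by $V$. In both cases $\str y_0=1_{B_s}-1_\one$, while
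$$\str y_1(x)=\langle\alpha_s^\vee,x\rangle\,\upsilon|\epsilon\ \text{ for }T_s,\qquad
\str y_1(x)=-\langle\alpha_s^\vee,x\rangle\,\epsilon|\upsilon\ \text{ for }T_s^{-1}.$$
The signs are forced by \eqref{cocycle}, whose right side is $\langle\alpha_s^\vee,x\rangle(\upsilon\epsilon-\epsilon\upsilon)$. Since
$$d(1|\epsilon|\upsilon)=\epsilon|\upsilon-1|\alpha_s+\upsilon|\epsilon,$$
the difference of the two expressions is homologous to $\langle\alpha_s^\vee,x\rangle\theta_{\alpha_s}$. Thus $T_s-T_s^{-1}$ has symbol $z_s(s\ot1)$. Multiplying on the right by $T_s$ gives the result.
\end{proof}

Suppose now that $2$ is invertible. The binomial series defines square roots in $1+\NC$, so we can lift $s$ to the involution
$$\tilde s=(T_s^2)^{-1/2}\,T_s\in\tW.$$
For $g\in W$ of finite order $m$, put
\begin{equation}\label{Theta}
\Theta(g)=\frac12\sum_{k=1}^{m-1}(2k-m)\,z_{g^k}^2\,g^k\in G_2.
\end{equation}
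Then ${}^w\Theta(g)=\Theta(wgw^{-1})$ and $\Theta(g^{-1})=-\Theta(g)$. Note that $z_h^2\neq0$ exactly when $1-h$ has rank at least two on $V$.

\begin{lemma}\label{defect}
If $m=m_{st}<\infty$, then $(\tilde s\tilde t)^m\equiv1-\frac14\Theta(st)$ modulo terms of order at least three.
\end{lemma}

\begin{proof}
Put $g=st$ and $t_k=g^{k-1}s$ for $1\le k\le m$. Let $\Delta=T_sT_tT_s\cdots=T_tT_sT_t\cdots$, with $m$ factors. Moving the square roots to the left in the alternating product of length $m$ gives
$$\tilde s\tilde t\tilde s\cdots=a_1\cdots a_m\Delta.$$
Each $a_k$ is a conjugate of $(T_s^2)^{-1/2}$ or $(T_t^2)^{-1/2}$, and $a_k-1$ has symbol $-\frac12\omega_{t_k}$ by Proposition \ref{quadratic}. The same manipulation gives $a_1^2\cdots a_m^2\Delta=T_s^{-1}T_t^{-1}\cdots=\Delta^{-1}$.

Put $\Theta'=\sum_{i<j}[\omega_{t_i},\omega_{t_j}]$. Modulo order three,
$$(a_1\cdots a_m)^2\equiv a_1^2\cdots a_m^2-\tfrac14\Theta',\qquad\text{so}\qquad a_1\cdots a_m\equiv(\Delta^{-2})^{1/2}-\tfrac18\Theta'.$$
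Exchanging $s$ and $t$ fixes $\Delta$ and reverses the sequence $t_k$, so it changes the sign of $\Theta'$. Hence
$$(\tilde s\tilde t)^m=(\tilde s\tilde t\cdots)(\tilde t\tilde s\cdots)^{-1}\equiv1-\tfrac14\Theta'.$$

For reflections $r,r'$ we have $\omega_r\omega_{r'}=z_r(z_{rr'}-z_r)\,rr'$. The tensors $z_r$ and $z_{rr'}-z_r$ have rank one, so they square to zero. Therefore $\omega_r\omega_{r'}=\frac12z_{rr'}^2\,rr'$. Now $t_it_j=g^{i-j}$. Among the pairs with $i-j\equiv k\pmod m$, there are $k$ with $i<j$ and $m-k$ with $i>j$. Thus $\Theta'=\Theta(g)$.
\end{proof}

\section{Formality of the derived trace}\label{sec-formal}

\subsection{Splittings}

\begin{prop}\label{split}
If $\tW\to W$ has a section, then $A$ is formal.
\end{prop}

\begin{proof}
A section gives an embedding $\Bbbk W\to\EC$ of $W$-graded algebras. Since $\LC(A)$ has no negative cohomology, $\tau_{\le0}\LC(A)\to\EC$ is a surjective quasi-isomorphism. Let $\WC$ be the preimage of $\Bbbk W$. It is a $W$-graded dg algebra, and $\WC\to\Bbbk W$ is a quasi-isomorphism.

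Form the dg algebra $\Omega\#\WC=\Omega\ot\WC$, in which $yu=(-1)^{|y||u|}w(u)y$ for $u\in\Omega$ and $y\in\WC$ of $W$-degree $w$. It acts on the module $Q=Q(A)$ of \eqref{Q}, so we have maps of dg algebras
$$\Omega\rtimes W\xleftarrow{\ \sim\ }\Omega\#\WC\longrightarrow\End_A(Q).$$
As a right $A$-module, $Q$ is semi-free and quasi-isomorphic to $A$. Hence $\End_A(Q)$ is quasi-isomorphic to $A$ as a dg algebra. Evaluate the second map on $1\ot1\ot1\in Q$. In cohomology it is the given map on $\Omega$, and it sends $w$ to $[1_{F_w}]$ because the lift of $w$ has symbol $\dot w$. It is therefore a quasi-isomorphism, by Lemma \ref{homology}.
\end{proof}

\begin{prop}\label{sufficient}
If $\Bbbk$ is non-modular and $(W,S)$ is lasso-free, then $A$ is formal.
\end{prop}

\begin{proof}
For irreducible spherical $I$, let $\Br_I\subset\Br$ be generated by the elements of $I$. Let $\NC_I\subset\NC$ be the nonunital subalgebra generated by the $T_\beta-1$ with $\beta\in\Br_I$ and $\bar\beta=1$. Put $\tW_I=(1+\NC_I)\,T(\Br_I)$.

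Conditions (1) and (2) of Proposition \ref{glue} are clear. The kernel of $\tW_I\to W_I$ is $1+\NC_I$. It has the finite normal series $1+\NC_I^k$, whose quotients are $\Bbbk$-vector spaces. As $|W_I|$ is invertible, $H^1$ and $H^2$ of any $W_J\subset W_I$ with coefficients in these quotients vanish. Induction along the series gives condition (3). Now apply Propositions \ref{glue} and \ref{split}.
\end{proof}

\subsection{The obstruction}

A quasi-isomorphism between $A$ and $\Omega_W$ need not respect the maps from $\Omega$. So formality does not directly produce a splitting, and we argue as follows.

\begin{lemma}\label{embed}
Suppose that $A$ is formal. Then there is a twist $\mu'=\mu+\mu_2+\cdots$ for $\Omega_W$, with $\mu_j$ of order $j$, such that $\EC$ is isomorphic to the centralizer of $\mu'$ in $G\rtimes W$. The isomorphism preserves $W$-degrees and symbols.
\end{lemma}

\begin{proof}
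Choose quasi-isomorphisms $A\leftarrow A'\to\Omega_W$ which induce the identification of Lemma \ref{homology}, with $A'\to A$ surjective. Its kernel is acyclic, so the twist of $A$ lifts to $A'$ one order at a time. Let $\mu'$ be the image of the lift. Its term of order one is determined by cohomology, and so equals $\mu$. Then $\EC\cong H^0\LC(\Omega_W)$. The complex $\LC(\Omega_W)$ is zero in negative degrees, equals $G\rtimes W$ in degree zero, and has differential $[\mu',-]$.
\end{proof}

\begin{prop}\label{coboundary}
Suppose that $2$ is invertible and $A$ is formal. Then there are $b_s\in G_2$, for $s\in S$, such that ${}^sb_s=-b_s$ and
\begin{equation}\label{cob}
\sum_{k=0}^{m_{st}-1}{}^{(st)^k}(b_s+{}^sb_t)=\Theta(st)\qquad\text{whenever }m_{st}<\infty.
\end{equation}
\end{prop}

\begin{proof}
View $\EC$ inside $G\rtimes W$ by Lemma \ref{embed}. By Lemma \ref{defect}, the $\tilde s$ satisfy the Coxeter relations modulo order two. So a product of them which lifts $w$ has the form $(1+v(w)+\cdots)\dot w$, where $v\colon W\to G_1$ is a $1$-cocycle. This product commutes with $\mu'$, and $\mu'^2=0$. In orders two and three respectively, these facts give
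\begin{equation}\label{total}
{}^w\mu_2-\mu_2=[\mu,v(w)],\qquad[\mu,\mu_2]=0.
\end{equation}

Give $Z$ the differential $[\mu,-]$. Its hypercohomology algebra $H^*(W;Z)$ is the part of $q$-degree zero of the Hochschild cohomology algebra of $\Omega_W$. Indeed, with $w$ acting as $\dot w$, the module $Q=Q(\Omega_W)$ is a resolution of the $\Omega_W$-bimodule $\Omega_W$, and it is semi-free as an $(\Omega,\Omega_W)$-bimodule. So Hochschild cohomology is the hypercohomology algebra of $W$ with coefficients in $\End_{(\Omega,\Omega_W)}(Q)$. The action map from $Z$ to the part of $q$-degree zero of this dg algebra is an equivariant quasi-isomorphism. In particular, $H^*(W;Z)$ is graded commutative \cite{Ge}.

By \eqref{total}, $v$ and $\pm\mu_2$ form a cocycle of total degree one. Its class in $H^1(W;Z)$ has square zero, since $2$ is invertible. The projection $Z\to G$ onto degree zero is an equivariant map of dg algebras, and it sends this class to $[v]$. Hence $v\cup v$ is a coboundary. This means that there is a function $v_2\colon W\to G_2$ for which
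$$\lambda(w)=(1+v(w)+v_2(w))\dot w$$
is a homomorphism modulo order three. Write $\tilde s\equiv(1-\frac14b_s)\lambda(s)$ with $b_s\in G_2$. Then $\tilde s^2=1$ gives ${}^sb_s=-b_s$, and Lemma \ref{defect} gives \eqref{cob}.
\end{proof}

\begin{prop}\label{necessary}
Suppose that $\Bbbk$ is non-modular and $W$ has a cocompact reflection subgroup $W'$ which is not right-angled. Then $A$ is not formal.
\end{prop}

\begin{proof}
Suppose that $A$ is formal, and take $b_s$ as in Proposition \ref{coboundary}. Assign ${}^wb_s$ to the edge from $w$ to $ws$ in the Cayley graph of $W$. Reversing an edge changes the sign. Write $b(\gamma)\in G_2$ for the sum along a loop $\gamma$. For the polygon $\gamma=(w,ws,wst,\dots)$ with $2m_{st}$ sides, \eqref{cob} says that $b(\gamma)=\Theta(wstw^{-1})$. These polygons generate the first homology of the Cayley graph.

\emph{A winding number.} Choose canonical generators $\sigma,\tau$ of $W'$ whose product has finite order $m'\ge3$, and put $D'=\langle\sigma,\tau\rangle$. The parabolic closure $D$ of $D'$ in $W$ is finite of rank two, say of order $2m$. Let $U$ be the plane spanned by the roots of $D$ in the geometric representation, and let $\chi$ be a linear form which is positive on all simple roots. Map the Cayley graph to $U^*$ by $w\mapsto(w\chi)|_U$, linearly on edges. The image of an edge crosses a reflecting line of $D$ only if the edge crosses the corresponding wall. So the image avoids the origin, and each loop $\gamma$ has a winding number $\nu(\gamma)$.

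Let $g\in D$ be the rotation of $U^*$ by $2\pi/m$. Put $h=g^k$, where $k=\frac m{m'}\lfloor\frac{m'-1}2\rfloor$. Then $h$ is a nontrivial rotation in $D'$. The integer $2k-m$ is $-m/m'$ or $-2m/m'$, so it is invertible in $\Bbbk$. By the assumption on $\hg$ and the invertibility of $m$, the element $g$ has eigenvalues $\zeta^{\pm1}$ on $V$ with $\zeta$ a primitive $m$-th root of unity. Hence $1-h$ has rank two. By \eqref{Theta}, the $h$-component $\Theta(g)_h$ is nonzero. We claim that
\begin{equation}\label{winding}
b(\gamma)_h=\nu(\gamma)\,\Theta(g)_h\qquad\text{for every loop }\gamma.
\end{equation}

It suffices to check this on the polygons. If $w\langle s,t\rangle w^{-1}=D$, then $\nu(\gamma)=\pm1$ and $wstw^{-1}=g^{\nu(\gamma)}$, so \eqref{winding} holds. Otherwise the parabolic subgroup $w\langle s,t\rangle w^{-1}$ does not contain $D$. Then $\gamma$ misses some wall of $D$, so $\nu(\gamma)=0$. Also $h\notin w\langle s,t\rangle w^{-1}$, because $D$ is the parabolic closure of $h$. So both sides vanish.

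\emph{A distant loop.} Let $W'$ act on its Euclidean or hyperbolic space. The fixed set $F$ of $h$ is that of $D'$, and has codimension two. Take a circle of large radius about $F$ in a plane orthogonal to $F$, and perturb it to be generic for the tiling. It passes through a closed gallery $w_0,w_1,\dots$ of $W'$, with $w_{i+1}=w_ir_i$ for canonical generators $r_i$. It crosses the walls of $D'$ in cyclic order, each of them twice.

Fix a reduced word in $S$ for each canonical generator, and use these words to join $w_i$ to $w_{i+1}$. This gives a loop $\gamma$ in the Cayley graph of $W$. The segment from $w_i$ to $w_{i+1}$ crosses only one wall of $W'$, that of $w_ir_iw_i^{-1}$. So $\gamma$ crosses the walls of $D'$ in the same order as the circle, and $\nu(\gamma)=\pm1$.

The $b_s$ have nonzero components at only a finite set $\Phi\subset W$. The edge from $w$ to $ws$ contributes to $b(\gamma)_h$ only if $w^{-1}hw\in\Phi$. Every vertex of $\gamma$ has the form $w_iu$, with $u$ in a finite set independent of the radius. As the radius grows, $h$ moves all the chambers $w_i$ arbitrarily far, so the elements $w_i^{-1}hw_i$ leave every finite set. Thus $b(\gamma)_h=0$ for a large radius. This contradicts \eqref{winding}.
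\end{proof}

Together these results give the classification.

\begin{thm}\label{main1}
Let $(W,S)$ be a Coxeter system of finite rank, and let $\hg$ be a realization as in Section \ref{sec-trace} over a field in which the order of every finite parabolic subgroup is invertible. The following are equivalent.
\begin{enumerate}
\item The dg algebra $\CB(\DC^*)$ is formal, that is, quasi-isomorphic to $\Omega\rtimes W$.
\item Every cocompact reflection subgroup of $W$ is right-angled.
\item The system $(W,S)$ is lasso-free.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{necessary} shows that (1) implies (2), Proposition \ref{subgroup} that (2) implies (3), and Proposition \ref{sufficient} that (3) implies (1).
\end{proof}

\begin{remark}
In characteristic zero, forgetting the $q$-grading does not restore formality. In a formal minimal $A_\infty$-algebra, the first nonzero higher operation is a Hochschild coboundary \cite{Lu}. If that operation preserves $q$-degree, it is the coboundary of a cochain which does so as well. The higher operations can then be removed one at a time by $q$-graded isotopies.
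\end{remark}

\subsection{Modular coefficients}

Finite groups are lasso-free, but the same computations obstruct formality for them in bad characteristic.

\begin{thm}\label{main2}
For every prime $p$ there are a finite Coxeter group of rank two and a realization over $\mathbb F_p$ for which $\CB(\DC^*)$ is not formal.
\end{thm}

\begin{proof}
Suppose that $p$ is odd, and let $m_{st}=2p$. Take the realization in which $\alpha_s,\alpha_t$ form a basis of $V$, with $\langle\alpha_s^\vee,\alpha_t\rangle=-4\cos^2(\pi/2p)$ and $\langle\alpha_t^\vee,\alpha_s\rangle=-1$. Reduce it modulo the prime above $p$, where the first pairing becomes $0$. For $p=3$ this is the root datum of $G_2$.

For $g=st$ we have $\det(1-g)=4$, so $\Theta(g)_g=(1-p)z_g^2\neq0$. The group acts trivially on the line $\Lambda^2\hg\ot\Lambda^2V$. Hence the $g$-component of the left side of \eqref{cob} is $2p\,(b_s+{}^sb_t)_g=0$. By Proposition \ref{coboundary}, $A$ is not formal.

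For $p=2$ take the root datum of $SO_4$. Here $m_{st}=2$, and $s$ and $t$ both act on $V=\mathbb F_2^2$ by exchanging coordinates. If $A$ is formal, Lemma \ref{embed} lets us write $T_s\equiv(1+v_s)\dot s$ and $T_t\equiv(1+v_t)\dot t$ modulo order two. Proposition \ref{quadratic} and the relation $T_sT_t=T_tT_s$ give
$$v_s+{}^sv_s=\omega_s,\qquad v_t+{}^tv_t=\omega_t,\qquad v_s+{}^tv_s=v_t+{}^sv_t.$$
Since $W$ is abelian and $s,t$ act alike on $V$, they act alike on $G_1$. So $\omega_s=\omega_t$. This is false, because $\omega_s$ has nonzero $s$-component and $\omega_t$ does not.
\end{proof}

\begin{question}
For which realizations over a modular field is the derived trace formal? We do not know the answer even for the permutation realization of $S_n$ in characteristic $p\le n$.
\end{question}

\end{document}
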